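\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\cinf}{C^\infty}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\upa}{\uparrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\VE}{VE}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ev}{ev}

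\begin{document}

\title{\bf Lifting processes and higher brackets\\ on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the bracket of multiplicative vector fields on any Lie groupoid
extends to a canonical $L_\infty$ structure on the whole deformation complex,
and that the van Est map is a strict morphism from this structure to the
differential graded Lie algebra of the Lie algebroid. The structure is Morita
invariant and its Maurer--Cartan elements are the formal deformations of the
groupoid. The construction applies to every LA-groupoid, and so also to
1-forms on Poisson groupoids.
\end{abstract}

\section{Introduction}

The complete lift of vector fields to a tangent bundle preserves brackets.
Mackenzie and Xu \cite{MX} made this fact part of the Lie theory of groupoids.
A multiplicative vector field $\xi$ on a Lie groupoid $G$, or more generally a
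star vector field, lifts to a linear vector field $\wt\xi$ on the Lie
algebroid $A$, and $[\wt\xi,\wt\eta]=\wt{[\xi,\eta]}$. When $G$ is
$\alpha$-simply connected, lifting identifies the multiplicative vector fields
with the morphic vector fields, that is, with the derivations of $A$
\cite[3.15, 4.4, 4.9]{MX}. Parallel results hold for 1-forms, which have a
bracket when $G$ is a Poisson groupoid \cite[5.8, 7.5]{MX}.

These theorems have since been extended in two directions. The first retains
the brackets and stays with multiplicative objects. It covers multivector
fields \cite{ILX} and general tensors \cite{BD}, and it has produced Morita
invariant Lie 2-algebras of multiplicative vector fields
\cite{BL}, \cite{OW}, of multiplicative sections of LA-groupoids \cite{OW},
and of multiplicative multivector fields \cite{BCLX}. The second regards
multiplicative vector fields as the cocycles in one degree of the deformation
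complex of Crainic, Mestre and Struchiner \cite{CMS}. Lifting is then one
component of a van Est map, which is an isomorphism in cohomology in a range
of degrees \cite{AS}, \cite{CMS}, \cite{CD}. In this second direction the
brackets are lost. The deformation complex of $A$ is a differential graded (dg)
Lie algebra \cite{CM}, but to our knowledge no corresponding operations on
the deformation complex of $G$ have been found; \cite{Ca} records such a
structure as unknown even for Lie groups.

In this paper we supply them. For an arbitrary Lie groupoid we construct,
without making any choices, an $L_\infty$ structure $\ell_1,\ell_2,\ldots$ on
the normalized deformation complex. It extends the brackets of \cite{MX}, and
the van Est map satisfies
$$
\VE\ell_2(a,b)=[\VE a,\VE b],\qquad\qquad \VE\circ\,\ell_k=0\quad(k\geq3)
$$
in all degrees (Theorem \ref{thm:main}). These are identities between
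cochains, with no correcting homotopies. We work with an arbitrary
LA-groupoid, so that vector fields and 1-forms are treated together.
Multivector fields and forms of higher degree are not considered.

The theorem is stated in \S\ref{sect:cochains}. In \S\ref{sect:star} we make
the observation on which everything rests: a star vector field is a vector
field on the simplices of $G$ which is natural once one vertex has been marked.
Marking $n+1$ vertices gives a cosimplicial Lie algebra whose normalization is
the deformation complex, apart from its lowest term $\Ga A$. To incorporate
that term we apply, in \S\ref{sect:lifts}, the complete and vertical lifts of
\cite{MX} to all these vector fields at once. The proof is completed in
\S\ref{sect:brackets}, where strictness comes from counting orders of
vanishing along the identities.

In \S\ref{sect:morita} we give the resulting form of the integration theorems
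and prove Morita invariance. In \S\ref{sect:def} we show that the
Maurer--Cartan elements are exactly the formal deformations of $G$ with fixed
source and identity maps, and that on them $\VE$ is the Lie functor. We also
show that the higher brackets cannot be dispensed with: there is no natural dg
Lie structure extending the bracket of star vector fields.

Several of the tools are borrowed. The passage from a cosimplicial Lie algebra
to an $L_\infty$-algebra and its Maurer--Cartan elements is that of
\cite{Hi}, \cite{CG}, \cite{FMM}. Pridham \cite{Pr} attaches to a stack a dg
Lie algebra of polyvector fields, defined up to quasi-isomorphism, by means of
a resolution by Lie algebroids of the kind used in \S\ref{sect:lifts}; what
we add is a structure on the cochains themselves and its exact relation to
lifting. Li-Bland and Meinrenken \cite{LM} obtained the van Est map by
homological perturbation, from a different double complex. Our proof of Morita
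invariance follows the method of projectable sections in \cite{OW}.

\section{Cochains on LA-groupoids}\label{sect:cochains}

Manifolds are Hausdorff and second countable. Let $G\gpd M$ be a Lie groupoid
with source $\alpha$ and target $\beta$, the product $gh$ being defined when
$\alpha g=\beta h$. Its Lie algebroid $A$ is defined by right-invariant vector
fields. We write $\cO(A)=\Ga\Lambda A^*$ for the dg algebra of functions on
$A[1]$, and $f^!$ for pullbacks of bundles.

A \emph{VB-groupoid} over $G$ is a Lie groupoid $V\gpd E$ in which $V\to G$
and $E\to M$ are vector bundles, the structure maps are vector bundle
morphisms over those of $G$, and the source $\wt\alpha$ is fibrewise
surjective. Its \emph{core} is $C=\ker\wt\alpha|_M$. It is an
\emph{LA-groupoid} if $V\to G$ and $E\to M$ are Lie algebroids and the
structure maps are Lie algebroid morphisms. The examples in \cite{MX} are
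$TG$, with core $A$, and the cotangent groupoid $T^*G$ of a Poisson groupoid,
with core $T^*M$. We denote the groupoid product in $V$ by a dot.

\begin{defi}\label{df:L}
Put $L^{-1}(V)=\Ga C$. For $n\geq0$, let $L^n(V)$ consist of the smooth maps
$c$ which assign to each composable string $(g_0,\ldots,g_n)$ an element of
$V_{g_0}$, in such a way that
\begin{enumerate}
\item[(a)] $\wt\alpha\, c(g_0,\ldots,g_n)$ is unchanged when $g_0$ varies in
its $\alpha$-fibre;
\item[(b)] $c(g_0,\ldots,g_n)$ is an identity of $V$ if $g_0$ is an identity;
\item[(c)] $c(g_0,\ldots,g_n)=0$ if one of $g_1,\ldots,g_n$ is an identity.
\end{enumerate}
The differential is $\delta X(g)=X(\beta g)\cdot0_g\cdot X(\alpha g)^{-1}$ for
$X\in\Ga C$, and
\begin{equation}\label{eq:delta}
\begin{split}
\delta c(g_0,\ldots,g_{n+1})={}&
c(g_0g_1,g_2,\ldots,g_{n+1})\cdot c(g_1,g_2,\ldots,g_{n+1})^{-1}\\
&+\sum_{i=1}^n(-1)^ic(g_0,\ldots,g_ig_{i+1},\ldots,g_{n+1})
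+(-1)^{n+1}c(g_0,\ldots,g_n).
\end{split}
\end{equation}
\end{defi}

Up to signs and a shift of degree by one, $L(TG)$ is the normalized
deformation complex of \cite{CMS}, and $L(V)$ is the normalized VB-groupoid
complex of \cite{GM}. The elements of $L^0(V)$ are the \emph{star sections};
in the two examples they are the star vector fields and star 1-forms of
\cite{MX}. The 0-cocycles are the multiplicative sections. If $V$ is an
LA-groupoid, a star section $\xi$ acts on $\Ga C$ by
$D_\xi X=[\xi,\overrightarrow X]|_M$, where
$\overrightarrow X(g)=X(\beta g)\cdot0_g$.

We next recall the infinitesimal objects. The Lie algebroid $AV\to E$ is also
a vector bundle over $A$, and $AV[1]\to A[1]$ is a dg vector bundle. Let
$(\fd(V),Q)$ be its dg $\cO(A)$-module of sections. The following facts are
known; see \cite[\S1]{M1} and \cite{M2}, \cite{BCH} for the double Lie
algebroid $AV$, and \cite{Vo}, \cite{MP} for the graded formulation.
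\begin{enumerate}
\item[(A)] $\fd(V)$ vanishes below degree $-1$. In degree $-1$ it consists of
the core sections $X^\upa$, $X\in\Ga C$. In degree $0$ it consists of the
linear sections of $AV\to A$, and the cocycles are the \emph{morphic} sections,
those which are Lie algebroid morphisms $A\to AV$. Differentiating a star
section $\xi$ along the $\alpha$-fibres gives a linear section $\wt\xi$, which
is morphic if $\xi$ is multiplicative, and $QX^\upa=\wt{\delta X}$.
\item[(B)] If $V$ is an LA-groupoid, then $AV[1]\to A[1]$ is a dg Lie
algebroid. Thus $\fd(V)$ is a dg Lie algebra with an anchor into the
derivations of $\cO(A)$. Further,
\begin{equation}\label{eq:MX}
[\wt\xi,\wt\eta]=\wt{[\xi,\eta]},\qquad [\wt\xi,X^\upa]=(D_\xi X)^\upa .
\end{equation}
\item[(C)] These constructions are functorial and commute with pullbacks. In
particular, sections which are related under a morphism of LA-groupoids have
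related differentials, brackets and anchors.
\end{enumerate}
For $V=TG$, $\fd(V)$ is the Lie algebra of graded derivations of $\cO(A)$, with
$Q=[d_A,\,\cdot\,]$ and $X^\upa$ the contraction by $X$. This is the deformation
complex of \cite{CM}.

For $Y\in\Ga A$ and $c\in L^n(V)$, $n\geq1$, define $R_Yc\in L^{n-1}(V)$ by
$$
R_Yc(g_0,\ldots,g_{n-1})=\frac d{dt}\Big|_0
c\big(g_0,\ldots,g_{n-1},(\exp tY(\alpha g_{n-1}))^{-1}\big).
$$
Let $e_\mu$ be a local frame of $A$, with dual frame $\theta^\mu$. The
\emph{van Est map} $\VE\colon L(V)\to\fd(V)$ is given by $\VE X=X^\upa$ and
\begin{equation}\label{eq:VE}
\VE c=\sum\theta^{\mu_1}\cdots\theta^{\mu_n}\,
(R_{e_{\mu_1}}\cdots R_{e_{\mu_n}}c)^{\sim},\qquad c\in L^n(V).
\end{equation}
By (c) this does not depend on the frame. It takes one derivative in each
argument at the identities and antisymmetrizes, and so it is the map of
\cite[\S10]{CMS} and \cite{CD}, up to a sign depending on the degree. In
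degree $0$ it is $\xi\mapsto\wt\xi$.

We can now state the main result. The bracket $\ell_k$ of an $L_\infty$-algebra
has degree $2-k$.

\begin{thm}\label{thm:main}
Let $V$ be any LA-groupoid. Then $L(V)$ has a canonical $L_\infty$ structure,
with $\ell_1=\delta$, such that:
\begin{enumerate}
\item[{\rm(i)}] $\ell_2(\xi,\eta)=[\xi,\eta]$ and $\ell_2(\xi,X)=D_\xi X$ for
star sections $\xi,\eta$ and $X\in\Ga C$;
\item[{\rm(ii)}] $\VE$ is a strict morphism to the dg Lie algebra $\fd(V)$;
that is,
$$
\VE\delta a=Q\VE a,\qquad \VE\ell_2(a,b)=[\VE a,\VE b],\qquad
\VE\circ\,\ell_k=0\quad(k\geq3).
$$
\end{enumerate}
\end{thm}

No choices enter the construction, so isomorphisms of LA-groupoids preserve
every $\ell_k$. Since $\VE$ is bijective in degree $-1$, (ii) shows that
$\ell_3$ vanishes on star sections. Hence $\Ga C$ and the multiplicative
sections form a dg Lie subalgebra, which is the Lie 2-algebra of \cite{BL},
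\cite{OW}. The proof of the theorem occupies the next three sections.

\section{Star sections with several marked vertices}\label{sect:star}

The letters $S,T,K$ denote nonempty finite sets. Let $G_T$ be the manifold of
arrays $g=(g_{ij})_{i,j\in T}$ in $G$ with $g_{ij}g_{jk}=g_{ik}$, and write
$x_i$ for the target of $g_{ij}$. For any $0\in T$, the entries $g_{i0}$,
$i\neq0$, identify $G_T$ with a fibre power of $\alpha\colon G\to M$. A map
$f\colon T\to T'$ induces $f^*\colon G_{T'}\to G_T$. The map from $T$ to a point
embeds $M$ in $G_T$. For $[n]=\{0,\ldots,n\}$ we identify $G_{[n]}$ with the
strings $(g_1,\ldots,g_n)$ by $g_i=g_{i-1,i}$. Put $S_+=S\sqcup\{*\}$, and
identify $G_{[n]_+}$ with the strings $(g_0,\ldots,g_n)$ by setting also
$g_0=g_{*0}$.

Applied to an LA-groupoid $V$, the same construction gives Lie algebroids
$V_T\to G_T$, and each $f^*$ is a Lie algebroid morphism.

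\begin{defi}\label{df:star}
An \emph{$S$-star section} of $V$ is a family of sections $\xi_u\in\Ga V_T$,
one for each map $u\colon S\to T$, such that
$f^*\circ\xi_{fu}=\xi_u\circ f^*$ for every $f\colon T\to T'$. We denote the
space of these by $\fs^S$.
\end{defi}

Related sections have related brackets, so $\fs^S$ is a Lie algebra under
$[\xi,\eta]_u=[\xi_u,\eta_u]$. It is also a $\cinf(G_S)$-module. A map
$\phi\colon S\to S'$ induces the Lie algebra morphism
$(\phi_*\xi)_u=\xi_{u\phi}$. Thus the $\fs^n=\fs^{[n]}$ form a cosimplicial Lie
algebra. For any cosimplicial vector space we write $\sigma^i$ for the
codegeneracies, $\delta$ for the alternating sum of the cofaces, and $N$ for
the normalized complex $\bigcap_i\ker\sigma^i$.

Given $u\colon S\to T$ and $i\in T$, let $u_i\colon S_+\to T$ be the extension
of $u$ with $u_i(*)=i$.

\begin{pro}\label{pro:star}
Let $v\colon[n]\to[n]_+$ be the inclusion. Then $\xi\mapsto c=(\xi_v)_{*0}$ is
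a bijection from $\fs^n$ to the maps satisfying {\rm(a)} and {\rm(b)} of
Definition \ref{df:L}. It identifies $N\fs$ with the complex $L^{\geq0}(V)$,
and $\fs^0$ with the Lie algebra of star sections.
\end{pro}

\begin{proof}
Naturality for $v$ gives (a), and naturality for the retraction $*\mapsto0$
gives (b). Naturality for $u_i$ gives $\xi_u(g)_{i,u(0)}=c(u_i^*g)$, whence
\begin{equation}\label{eq:recover}
\xi_u(g)_{ij}=c(u_i^*g)\cdot c(u_j^*g)^{-1}.
\end{equation}
Conversely, let $c$ satisfy (a) and (b). The product in (\ref{eq:recover}) is
defined by (a), and the formula evidently gives a natural family. By (b), the
$(*,0)$ entry of $\xi_v$ is $c$.

An order-preserving map which fixes $0$ acts on $c$ by substitution in
$(g_1,\ldots,g_n)$. So $\sigma^i$ inserts an identity in position $i+1$, and
normalization is condition (c). The cofaces which fix $0$ give the second line
of (\ref{eq:delta}), and by (\ref{eq:recover}) the remaining coface gives the
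first line. Finally, for $n=0$ the section $\xi_v$ is $c$ itself.
\end{proof}

There is a second description of $\fs^S$. For $u\colon S\to S\sqcup K$ the
inclusion, let
\begin{equation}\label{eq:K}
\xi^K\colon G_{S\sqcup K}\to V_K
\end{equation}
be $\xi_u$ followed by restriction to $K$. This map covers
$G_{S\sqcup K}\to G_K$ and is natural in $K$. Conversely, any such natural family
defines an $S$-star section by $\xi_u=\xi^T\circ(u,\mathrm{id})^*$, and the two
constructions are mutually inverse.

We now bring in the core. Let $\fc^S$ be the space of sections of $x_*^!C$
over $G_{S_+}$. It is a $\cinf(G_S)$-module, covariant in $S$. An element of
$\fc^n=\fc^{[n]}$ is a map $X(g_0,\ldots,g_n)\in C_{\beta g_0}$, and
$$
\delta X(g_0,\ldots,g_{n+1})=\sum_{i=0}^n(-1)^i
X(g_0,\ldots,g_ig_{i+1},\ldots,g_{n+1})+(-1)^{n+1}X(g_0,\ldots,g_n).
$$
Define $\partial\colon\fc^S\to\fs^S$ by
$$
(\partial X)_u(g)_{ij}=X(u_i^*g)\cdot0_{g_{ij}}\cdot X(u_j^*g)^{-1}.
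$$
This is $\cinf(G_S)$-linear and natural in $S$. Let
$\fb^S=\fc^S[1]\oplus\fs^S$, with $\fc^S$ in degree $-1$, and let $B$ be the
total complex $N\fb$, with differential $D_B=\delta+(-1)^n\partial$ on $N^n$.
Embedding $\Ga C$ in $\fc^0$ by $X\mapsto X\circ\beta$ makes $L(V)$ a
subcomplex of $B$.

\begin{lem}\label{lem:kappa}
Define $\kappa\colon B\to B$ to be zero on $N\fs$ and on $\fc^0$, and
$$
\kappa X(g_0,\ldots,g_{n-1})=X(1_{\beta g_0},g_0,\ldots,g_{n-1}),\qquad
X\in N^n\fc,\ n\geq1.
$$
Then $1-D_B\kappa-\kappa D_B$ is a projection onto $L(V)$. Further, $\kappa X$
vanishes when $g_0$ is an identity.
\end{lem}

\begin{proof}
Direct substitution gives $\delta\kappa X+\kappa\delta X=X$ for $n\geq1$, and
$\kappa\delta X(g_0)=X(g_0)-X(1_{\beta g_0})$ for $n=0$. So the operator sends
$X\in N^n\fc$ to $(-1)^n\partial\kappa X\in N\fs$ if $n\geq1$, sends $X\in\fc^0$
to $X|_M\circ\beta$, and fixes $N\fs$. The last statement holds because $X$ is
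normalized.
\end{proof}

The image of $\partial$ is not in general an ideal of $\fs^S$, so the bracket
of $\fs^S$ does not extend to a dg Lie structure on $\fb^S$. We therefore
enlarge $\fb^S$.

\section{Lifts of star sections}\label{sect:lifts}

For each $T$ there is a Lie groupoid
$\mathbf G_T=(G_{T\sqcup T}\gpd G_T)$, whose source and target are the
restrictions to the two copies of $T$. It is the action groupoid for the action
$g_{ij}\mapsto k_ig_{ij}k_j^{-1}$ of the product groupoid $G^T$ on $G_T$. Its
Lie algebroid is $A_T=\bigoplus_{i\in T}x_i^!A$. Write $\cO_T=\cO(A_T)$, and
denote by $\theta_i^\mu$ the local generators belonging to the vertex $i$.

In the same way $\mathbf V_T=(V_{T\sqcup T}\gpd V_T)$ is an LA-groupoid over
$\mathbf G_T$, with core $\bigoplus_i x_i^!C$. It equals $V$ when $T$ is a
point, and each $f\colon T\to T'$ induces a morphism
$\mathbf V_{T'}\to\mathbf V_T$.

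We may therefore repeat Definition \ref{df:star}. Let $\fg^S$ be the graded
space of families $\zeta_u\in\fd(\mathbf V_T)$, $u\colon S\to T$, such that
$\zeta_{fu}$ and $\zeta_u$ are related for every $f$. By (B) and (C), $\fg^S$ is
a dg Lie algebra and a dg $\cO_S$-module, covariant in $S$. The Leibniz rule
holds, $\zeta$ acting on $\cO_S$ through the anchor of $\zeta_{\mathrm{id}}$.
For $S=[0]$ there is a morphism of dg Lie algebras
$$
\ev\colon\fg^{[0]}\to\fd(V),\qquad \zeta\mapsto\zeta_{\mathrm{id}}.
$$

Take $\xi\in\fs^S$ and $u\colon S\to T$, and let $u'\colon S\to T\sqcup T$ be
$u$ followed by the inclusion of the source copy. Naturality for this inclusion
and for the folding map shows that $\xi_{u'}$ is a star section of
$\mathbf V_T$. Its lifts define $\wt\xi\in\fg^S$. For $X\in\fc^S$, the sections
$g\mapsto(X(u_i^*g))_{i\in T}$ of the cores likewise define $X^\upa\in\fg^S$.
Naturality for the maps $u_i$ shows that every element of $\fg^S$ of degree
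$-1$ is of this form. Both lifts are $\cinf(G_S)$-linear and natural in $S$.
For $S=[0]$, $\ev\wt\xi$ is the lift in (A), and $\ev X^\upa=(X|_M)^\upa$.

For $i\in S$ and $Y\in\Ga A$, the action of $Y$ at the vertex $i$ is a vector
field on $G_{S\sqcup K}$ which is tangent to the fibres over $G_K$, and is
natural in $K$. Differentiating the maps (\ref{eq:K}) along it defines an
operator $\nabla_{i,Y}$ on $\fs^S$. Taking $K=\{*\}$, we similarly obtain
$\nabla_{i,Y}$ on $\fc^S$.

\begin{pro}\label{pro:l}
The two lifts embed $\fl^S=\cO_S\otimes_{\cinf(G_S)}\fb^S$ in $\fg^S$ as a dg
Lie subalgebra. Its differential is $Q=d+\partial$, where $\partial$ is extended
$\cO_S$-linearly, and $d$ is determined by the Leibniz rule and
\begin{equation}\label{eq:d}
da=\sum_{i\in S}\sum_\mu\theta_i^\mu\,\nabla_{i,e_\mu}a,\qquad a\in\fb^S.
\end{equation}
Further, $[\wt\xi,\wt\eta]=\wt{[\xi,\eta]}$ for $\xi,\eta\in\fs^S$.
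\end{pro}

\begin{proof}
As in (\ref{eq:K}), an element $\zeta\in\fg^S$ is determined by its components
$\zeta^K$, which are sections of the pullback of $A\mathbf V_K[1]$ to
$A_{S\sqcup K}[1]$. The map $\zeta\mapsto\zeta^K$ commutes with the
differentials.

Let $U$ be the pullback of the VB-groupoid $\mathbf V_K$ to the groupoid
$G_{S\sqcup K\sqcup K}\gpd G_{S\sqcup K}$, which is the action groupoid of $G^K$
alone. The Lie algebroid $A_{S\sqcup K}$ arises from two commuting actions, at
the vertices of $S$ and at those of $K$, and the first is trivial on $G_K$.
Hence the space in which $\zeta^K$ lies is
$$
\cO_S\otimes_{\cinf(G_S)}\fd(U),
$$
with differential $d+Q_U$, where $d$ is the Chevalley--Eilenberg differential
of the first action.

Take $\xi\in\fs^S$ and let $u\colon S\to S\sqcup K$ be the inclusion. The
restriction of $\xi_{u'}$ to $K\sqcup K$ does not depend on the target copy of
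$S$, and equals $\xi^{K\sqcup K}$. So
$\wt\xi^{\,K}=1\otimes(\xi^{K\sqcup K})^\sim$. Naturality for the three face
inclusions $K\sqcup K\to K\sqcup K\sqcup K$ shows that $\xi^{K\sqcup K}$ is a
\emph{multiplicative} section of $U$. Therefore $Q_U\wt\xi^{\,K}=0$, by (A).

Next take $X\in\fc^S$. Then $(X^\upa)^K=1\otimes Z^\upa$, where
$Z(g)=(X(g|_{S\sqcup\{i\}}))_{i\in K}$ is a section of the core of $U$. From the
definitions, $\delta Z=(\partial X)^{K\sqcup K}$. So, by (A) again, $Q_U$ sends
$(X^\upa)^K$ to the $K$-component of $\wt{\partial X}$.

The flows of the first action are local automorphisms of $U$, so
$\nabla_{i,Y}$ commutes with both lifts. This proves (\ref{eq:d}) and the
formula for $Q$. The sections $\xi^K$ and $Z$ can be read off from their lifts,
and $\cO_S$ is a finitely generated projective $\cinf(G_S)$-module; so the map
$\fl^S\to\fg^S$ is injective.

Lastly, $[\wt\xi,\wt\eta]=\wt{[\xi,\eta]}$ is (\ref{eq:MX}) applied in each
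$\mathbf V_T$. The element $[\wt\xi,X^\upa]$ has degree $-1$ and so is a core
lift, and $[X^\upa,Y^\upa]=0$ by degree. By the Leibniz rule, $\fl^S$ is closed
under the bracket.
\end{proof}

Let $I\subset\cO_S$ be the kernel of the restriction map $\cO_S\to\cinf(M)$. It
is generated by the $\theta_i^\mu$ and the functions on $G_S$ which vanish on
$M$. Put $I^w=\cO_S$ for $w\leq0$ and define
$$
F^w\fl^S=I^{w+1}\fc^S\oplus I^w\fs^S,
$$
where membership is to be tested locally on $G_S$. Write $\fl^n=\fl^{[n]}$.

\begin{lem}\label{lem:filt}
\begin{enumerate}
\item[{\rm(i)}] The filtration is preserved by $d$ and by all $\phi_*$, and
$[F^v,F^w]\subset F^{v+w}$.
\item[{\rm(ii)}] An element of $B$ of total degree $w$ lies in $F^w$.
\item[{\rm(iii)}] $F^w\fl^0$ is zero in degrees less than $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both $d$ and $\phi_*$ preserve $I$ and the two summands. The anchor of
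$\wt\xi$ has degree $0$. On $\cinf(G_S)$ it is the anchor of
$\xi_{\mathrm{id}}$, which is tangent to $M$ by naturality for the map from $S$
to a point. So it preserves each $I^w$. The anchor of $X^\upa$, like any
derivation, maps $I^w$ into $I^{w-1}$. The assertion now follows from the
Leibniz rule and the brackets of generators found above.

(ii) We must show that a normalized element $a$ of $\fs^n$ or $\fc^n$ lies in
$I^n\fs^n$ or $I^n\fc^n$ respectively. Away from $M$ there is nothing to prove.
Near a point of $M$ take coordinates $(x,y_1,\ldots,y_n)$ on $G_{[n]}$, where
$x=\beta g_1$ and $y_i$ are coordinates of $g_i$ along the $\beta$-fibres which
vanish on the identities. For fixed $g_0$ with $\alpha g_0=x$, the map
$y\mapsto a(g_0;x,y)$ takes values in a fixed vector space, and vanishes when
any $y_i$ is zero. Hence
$$
a=\sum y_1^{\mu_1}\cdots y_n^{\mu_n}\int_{[0,1]^n}
\frac{\partial^na}{\partial y_1^{\mu_1}\cdots\partial y_n^{\mu_n}}
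(g_0;x,t_1y_1,\ldots,t_ny_n)\,dt.
$$
Conditions (a) and (b) are linear, so they pass to the integrals.

(iii) For $S=[0]$ we have $G_S=M$, and $I$ is the part of $\cO(A)$ of positive
degree.
\end{proof}

\section{The higher brackets}\label{sect:brackets}

We use two standard constructions. By a \emph{contraction} of a complex
$(P,D)$ onto a complex $P'$ we mean chain maps $j\colon P'\to P$,
$p\colon P\to P'$ and a homotopy $H$, with $pj=1$ and $1-jp=DH+HD$. If $P$ is an
$L_\infty$-algebra, the transfer theorem \cite[\S10.3]{LV} gives an $L_\infty$
structure on $P'$ and an $L_\infty$ quasi-isomorphism $(j_k)\colon P'\to P$ with
$j_1=j$. For $k\geq2$, both $\ell_k$ and $j_k$ are universal sums over rooted
trees, with $j$ on the leaves, brackets at the vertices and $H$ on the inner
edges. The root carries $p$ in the case of $\ell_k$, and $H$ in the case of
$j_k$. The map $j_k$ has degree $1-k$.

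Secondly, let $\Omega_n$ be the polynomial forms on the $n$-simplex. The
Thom--Whitney totalization $\Tot\fl$ consists of the families
$a_n\in\Omega_n\otimes\fl^n$ with $(\phi^*\otimes1)a_m=(1\otimes\phi_*)a_n$ for
all order-preserving $\phi\colon[n]\to[m]$. It is a dg Lie algebra. Dupont's
simplicial contraction of $\Omega_\bullet$ onto the Whitney forms (\cite{Du},
\cite[\S3]{Ge}) induces a contraction $(\mathsf w,\int,\mathsf s)$ of $\Tot\fl$
onto $N\fl$, the differential of the latter being $D=\delta+(-1)^nQ$ on $N^n$.
This contraction is natural for all maps of cosimplicial graded vector spaces,
and $\mathsf w$ and $\int$ do not alter the component in $\fl^0$. In particular
all three maps preserve the filtrations induced by $F$.

Let $\iota\colon\fb^S\to\fl^S$ be the inclusion, and let
$\pi\colon\fl^S\to\fb^S$ set every $\theta^\mu_i$ equal to zero. Both are
cosimplicial, and $\pi$ is a chain map. Write $d'=(-1)^nd$ on $N^n\fl$. Let $z_i$
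be the operator on $\fl^n$ which sets $\theta_0,\ldots,\theta_{i-1}$ equal to
zero, and put
$$
h=\sum_{i=0}^{n-1}(-1)^i\sigma^iz_{i+1}\colon\fl^n\to\fl^{n-1}.
$$

\begin{lem}\label{lem:contr}
There is a canonical contraction $(j,\pi,H)$ of $N\fl$ onto $B$, with
$$
j=\sum_{k\geq0}(-hd')^k\iota,\qquad \pi H=0.
$$
The maps $j$ and $H$ preserve the filtration and the summands belonging to
$\fc$ and to $\fs$.
\end{lem}

\begin{proof}
For order-preserving $\phi$ we have $z_i\phi_*=\phi_*z_{i'}$, where $i'$ is the
number of elements of $\phi^{-1}\{0,\ldots,i-1\}$. So the $z_i$ form a
cosimplicial homotopy between $z_0=1$ and $z_{n+1}=\iota\pi$, and $h$ is its
prism operator. Thus $h$ preserves $N\fl$, and $\delta h+h\delta=1-\iota\pi$.

Now $h$ preserves $\ker\pi$ and anticommutes with $(-1)^n\partial$. On the
subcomplex $\ker\pi$ we therefore have $Dh+hD=1+\nu$, where $\nu=d'h+hd'$. The
operator $\nu$ lowers the cosimplicial degree, so $1+\nu$ is invertible, and it
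commutes with $D$. Hence $H_0=h(1+\nu)^{-1}$ satisfies $DH_0+H_0D=1$ on
$\ker\pi$. Put
$$
j=\iota-H_0d'\iota,\qquad H=H_0(1-j\pi).
$$
From $D\iota=\iota D_B+d'\iota$ we obtain $Dd'\iota=-d'\iota D_B$, and so
$Dj=jD_B$. Also $\pi j=1$, $\pi H=0$ and $DH+HD=1-j\pi$. Since $d^2=0$, we have
$\nu^kd'=(d'h)^kd'$, which gives the series for $j$. The last statement holds
for $\iota$, $\pi$, $h$ and $d'$, and hence for $j$ and $H$.
\end{proof}

The operators $R_Y$ are defined on $N\fc$ by the same formula as on $N\fs$.

\begin{lem}\label{lem:VE}
For $a\in N^n\fb$, the component of $ja$ in $\fl^0$ is
$$
(-hd')^na=\sum\theta^{\mu_1}\cdots\theta^{\mu_n}\otimes
R_{e_{\mu_1}}\cdots R_{e_{\mu_n}}a.
$$
\end{lem}

\begin{proof}
Let $J^m\subset\fl^m$ be the submodule of multiples of
$\theta_0,\ldots,\theta_{m-1}$, the generators at the vertices other than the
last. Clearly $dJ^m\subset J^m$. The operator $\sigma^iz_{i+1}$ annuls
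$\theta_r$ for $r\leq i$ and sends $\theta_r$ to $\theta_{r-1}$ for $r>i$; so
$hJ^m\subset J^{m-1}$. Since $J^0=0$, we may calculate modulo $J$.

Consider $\omega=\theta_m^{\nu_1}\cdots\theta_m^{\nu_k}\,b$, with $b\in N^m\fb$
and $m\geq1$. Modulo $J^m$ and multiples of $b$, all of which multiples $h$
annuls,
$$
d\omega\equiv\sum_\mu\theta_m^\mu\theta_m^{\nu_1}\cdots\theta_m^{\nu_k}\,
\nabla_{m,e_\mu}b.
$$
The action of $Y$ at the vertex $m$ replaces $g_m$ by $g_m(\exp tY)^{-1}$ and
fixes $g_0,\ldots,g_{m-1}$. So $\sigma^i\nabla_{m,Y}b=0$ for $i<m-1$, and
$\sigma^{m-1}\nabla_{m,Y}b=R_Yb$. The signs combine to
$-(-1)^{m-1}(-1)^m=1$, and thus
$$
-hd'\omega\equiv\sum_\mu\theta_{m-1}^\mu\theta_{m-1}^{\nu_1}\cdots
\theta_{m-1}^{\nu_k}\,R_{e_\mu}b\pmod{J^{m-1}}.
$$
Each $R_{e_\mu}b$ is again normalized, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
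Composing Dupont's contraction with that of Lemma \ref{lem:contr} gives a
contraction
\begin{equation}\label{eq:big}
\textstyle\big(\mathsf wj,\ \ \pi\int,\ \ \mathsf s+\mathsf wH\int\big)
\end{equation}
of $\Tot\fl$ onto $B$. Transfer yields an $L_\infty$ structure on $B$ and a
morphism $(j_k)\colon B\to\Tot\fl$. A second transfer, along the contraction of
Lemma \ref{lem:kappa}, yields the $L_\infty$ structure on $L(V)$ and a morphism
$(i_k)\colon L(V)\to B$, in which $i_1$ is the inclusion.

The map $(a_n)\mapsto\ev a_0$ is a morphism of dg Lie algebras
$\Tot\fl\to\fd(V)$, which we also denote by $\ev$. So the maps $\ev\circ j_k$
form an $L_\infty$ morphism $B\to\fd(V)$. Take homogeneous
$a_1,\ldots,a_k\in B$ whose degrees have sum $w$. By Lemma \ref{lem:filt}(i),
(ii) and the tree formula, $j_k(a_1,\ldots,a_k)$ lies in $F^w$. But its degree
is $w+1-k$. If $k\geq2$, its component in $\fl^0$ is therefore zero, by Lemma
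\ref{lem:filt}(iii). Thus $\Phi=\ev\circ j_1$ is a strict morphism
$B\to\fd(V)$.

By Lemma \ref{lem:VE} and (\ref{eq:VE}), $\Phi\circ i_1=\VE$. Next, $\kappa X$
vanishes when $g_0$ is an identity, and the operators $R_Y$ preserve this
property. Since $\ev Z^\upa=(Z|_M)^\upa$ for $Z\in\fc^0$, Lemma \ref{lem:VE}
gives $\Phi\circ\kappa=0$. For $k\geq2$ the map $i_k$ takes values in the image
of $\kappa$, so $\Phi\circ i_k=0$. The composite $L_\infty$ morphism
$L(V)\to\fd(V)$ therefore has $\VE$ as its only component. This is (ii).

The first formula in (i) is the degree $0$ case of Proposition \ref{pro:pos}
below. The second follows from (ii) and (\ref{eq:MX}), since $\VE$ is injective
in degree $-1$.
\end{proof}

\begin{pro}\label{pro:pos}
$L^{\geq0}(V)=N\fs$ is an $L_\infty$-subalgebra of $L(V)$, and its brackets are
those transferred from $\Tot\fs$ by Dupont's contraction.
\end{pro}

\begin{proof}
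The spaces $\cO_S\otimes\fs^S$ form a cosimplicial dg Lie subalgebra of $\fl$,
and (\ref{eq:big}) restricts to a contraction of its totalization onto $N\fs$.
On this subalgebra $\pi$ preserves brackets, because the anchors of the
$\wt\xi$ have degree $0$. Further, $\pi$ intertwines (\ref{eq:big}) with
Dupont's contraction for $\fs$, since $\pi j=1$ and $\pi H=0$. So the two tree
formulas agree. The second transfer changes nothing, as $\kappa$ vanishes on
$N\fs$.
\end{proof}

\begin{rmk}
The brackets can thus be written down by integrating products of Whitney
forms. Let subscripts indicate the image under the inclusion of a face. For
$\xi\in L^0(V)$ and $c\in L^1(V)$ one finds
$$
\ell_2(\xi,c)=\tfrac12[\xi_0+\xi_1,c],\qquad
\ell_2(c,c)=\tfrac13\big([c_{01},c_{12}]+[c_{01},c_{02}]+[c_{02},c_{12}]\big).
$$
\end{rmk}

\section{Integration and Morita invariance}\label{sect:morita}

Here we combine Theorem \ref{thm:main} with two known results about the
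underlying complexes. Pairing $c\in L^n(V)$ with the first argument embeds
$L^n(V)$ in the fibrewise linear $(n+1)$-cochains of the dual VB-groupoid $V^*$,
and this embedding is a quasi-isomorphism \cite[3.1]{CD}.

In citing such results it is immaterial whether (b) and (c) are imposed.
Condition (c) is cosimplicial normalization. As for (b), taking the core
component of $c(1,g_1,\ldots,g_n)$ identifies the quotient of the cochains
satisfying (a) by those satisfying (a) and (b) with the complex
$\Ga C\to\fc^0\to\fc^1\to\cdots$, and the formula for $\kappa$ contracts this
complex.

\begin{thm}\label{thm:int}
Let $V$ be an LA-groupoid over $G$, and suppose that the $\alpha$-fibres of $G$
are $r$-connected. Then the morphism of graded Lie algebras
$\VE\colon H^n(L(V))\to H^n(\fd(V))$ is bijective for $n<r$ and injective for
$n=r$. If the $\alpha$-fibres are contractible, $\VE$ is a quasi-isomorphism of
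$L_\infty$-algebras.
\end{thm}

\begin{proof}
Cabrera and Drummond \cite[\S2.4]{CD} deduce from the theorem of Crainic
\cite{Cr} that, under this hypothesis, the van Est map on linear $p$-cochains of
$V^*$ is bijective in cohomology for $p\leq r$ and injective for $p=r+1$. Take
$p=n+1$. The statements about brackets follow from Theorem \ref{thm:main}.
\end{proof}

For $r=1$, the five lemma shows that lifting is a Lie algebra isomorphism from
the multiplicative sections to the morphic sections. For $V=TG$ this is
\cite[4.9]{MX}.

\begin{ex}
Let $G$ be a Poisson groupoid and $V=T^*G$. Then $L^{-1}(V)=\Omega^1(M)$, and
$L^0(V)$ consists of the star 1-forms. In these degrees Theorem
\ref{thm:main}(ii) reduces to the three equations of \cite[7.5]{MX}. The whole
of $L(V)$ is quasi-isomorphic to the complex
$\Omega^1(M)\to\Omega^1(G)\to\Omega^1(G_{[2]})\to\cdots$ of 1-forms on the
nerve. The cohomology of this complex is therefore a graded Lie algebra, and the
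van Est map preserves its bracket in all degrees.
\end{ex}

\begin{thm}\label{thm:morita}
Let $V'\to V$ be a morphism of LA-groupoids over $f\colon G'\to G$. Suppose that
$E'\to E$ is fibrewise surjective over a surjective submersion $M'\to M$, and
that $V'$ and $G'$ are the pullback groupoids along these maps. Then $L(V')$ and
$L(V)$ are quasi-isomorphic $L_\infty$-algebras. In particular, $L(TG)$ depends
up to quasi-isomorphism only on the Morita class of $G$.
\end{thm}

\begin{proof}
As complexes, $L$, $B$ and $\fl$ are defined for every VB-groupoid, and the
quasi-isomorphisms $L\to B\leftarrow N\fl\leftarrow\Tot\fl$ are natural.
Consider
$$
\fl(V')\longrightarrow\fl(f^!V)\longleftarrow\fl(V).
$$
The corresponding maps of the complexes $L$ are pullbacks of linear cochains
along $f^!V^*\to V'^*$ and $f^!V^*\to V^*$. Each of these morphisms covers a
Morita map and is a fibrewise quasi-isomorphism of core complexes. Such
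morphisms are VB-Morita maps, and induce isomorphisms in VB-groupoid cohomology
\cite{HO}. So both arrows become quasi-isomorphisms on applying $N$.

The left arrow is surjective. For $\fc$ this holds because $C'\to f^!C$ is
surjective. For $\fs$, choose a splitting of $V'\to\alpha^!E'$ which is the
identity section over $M'$ \cite{GM}. Given $c\in\fs^n(f^!V)$, lift
$\wt\alpha c$ to $E'$ and apply the splitting. This reduces the problem to the
case $\wt\alpha c=0$. Then $c=X\cdot0_{g_0}$, where $X\in\fc^n(f^!V)$ vanishes
when $g_0$ is an identity, and we lift $X$ by a right inverse of $C'\to f^!C$.

Let $\mathfrak p$ be the fibre product of the two arrows. It consists of the
pairs $(\zeta',\zeta)$ such that $\zeta'_u$ and $\zeta_u$ are related under
$\mathbf V'_T\to\mathbf V_T$ for all $u$. By (C) it is a cosimplicial dg Lie
algebra. The projection $\mathfrak p\to\fl(V)$ is surjective and has the same
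kernel as the left arrow. Since $N$ is exact, this projection becomes a
quasi-isomorphism on applying $N$, and hence so does the other. We obtain
quasi-isomorphisms of dg Lie algebras
$\Tot\fl(V')\leftarrow\Tot\mathfrak p\to\Tot\fl(V)$, as required.

Morita equivalent Lie groupoids have a common pullback along surjective
submersions, and the tangent maps of the two projections satisfy the
hypotheses.
\end{proof}

\section{Deformations of Lie groupoids}\label{sect:def}

From now on $V=TG$. Let $\cR=\R\oplus\fm$ be a local Artin algebra. An
\emph{$\cR$-map} from a manifold $P$ to a manifold $P'$ is an $\cR$-algebra
morphism $\cinf(P')\otimes\cR\to\cinf(P)\otimes\cR$; modulo $\fm$ it is a smooth
map. Fibre products along submersions remain fibre products in this category.
The $\cR$-maps $P\to P$ which reduce to the identity are the operators
$e^\zeta$, $\zeta\in\cX(P)\otimes\fm$.

A \emph{deformation} of $G$ over $\cR$ is a groupoid structure on $G$ and $M$
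whose structure maps are $\cR$-maps reducing to the given ones. Isomorphisms of
deformations are required to reduce to the identity. We speak of a \emph{star
deformation} if the source and identity maps are undeformed. The Lie algebroid
of a star deformation has the same underlying bundle $A$, and so is given by a
differential on $\cO(A)\otimes\cR$.

\begin{thm}\label{thm:MC}
\begin{enumerate}
\item[{\rm(i)}] The solutions $c\in L^1(TG)\otimes\fm$ of the Maurer--Cartan
equation $\sum_k\frac1{k!}\ell_k(c,\ldots,c)=0$ are in canonical bijection with
the star deformations of $G$ over $\cR$. Their equivalence classes are in
bijection with the isomorphism classes of all deformations of $G$ over $\cR$.
\item[{\rm(ii)}] The Lie algebroid of the deformation corresponding to $c$ has
differential $d_A+\VE c$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $c\in\fs^1\otimes\fm$ and $i,j\in T$, let $c_{ij}$ be the vector field
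$c_u$ on $G_T$, where $u(0)=i$, $u(1)=j$. Define $a_i$ similarly for
$a\in\fs^0\otimes\fm$. Fiorenza, Manetti and Martinengo \cite[\S4]{FMM} determine
the Maurer--Cartan elements of the structure transferred by Dupont's contraction
to the unnormalized complex of a semicosimplicial Lie algebra. In our notation,
they are the $c$ for which
\begin{equation}\label{eq:cocycle}
e^{c_{ij}}e^{c_{jk}}=e^{c_{ik}}\qquad\mbox{for all $T$ and all }i,j,k\in T,
\end{equation}
and $c,c'$ are equivalent if and only if
$e^{c'_{ij}}=e^{a_i}e^{c_{ij}}e^{-a_j}$ for some $a$. Taking $i=j=k$ shows that
such a $c$ is normalized. By Proposition \ref{pro:pos}, $N\fs$ is a subalgebra
both of the unnormalized complex and of $L(TG)$, so all three have the same
Maurer--Cartan elements. Both inclusions are surjective on $H^0$ and bijective
on $H^1$ and $H^2$. They therefore induce bijections of equivalence classes
\cite{Ma}.

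Let $G'$ be a star deformation. For each $i\in T$, the entries $g_{ki}$ identify
$G'_T$ with a fibre power of the undeformed map $\alpha$, and hence with $G_T$.
Call this the $i$th chart. For $f\colon T\to T'$, the map $f^*$, read in the
charts $f(i)$ and $i$, involves only projections, $\alpha$ and the identity
section. It is therefore undeformed. The expressions $F_i$ of a function on
$G'_T$ in the various charts are related by
\begin{equation}\label{eq:charts}
F_i=e^{c_{ij}}F_j
\end{equation}
for unique $c_{ij}\in\cX(G_T)\otimes\fm$. By the preceding remark these are
natural in $(T,i,j)$. They thus define $c\in\fs^1\otimes\fm$ satisfying
(\ref{eq:cocycle}).

Conversely, given such a $c$, define $G'_T$ by identifying copies of $G_T$,
indexed by $i\in T$, according to (\ref{eq:charts}). By naturality of $c$, this
is a contravariant functor of $T$, and on pointed sets it is the undeformed
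functor. In particular $G'_T$ is a fibre power of $\alpha$, where
$G'_{\{*,0\}}$ is identified with $G$ by the chart $0$. A functor on nonempty
finite sets with this property is the nerve of a unique groupoid: the division
$(g_{20},g_{10})\mapsto g_{21}$ is restriction from $[2]$ to $\{1,2\}$, and the
axioms follow from functoriality on sets of at most four elements. The result
is a star deformation, and the two constructions are mutually inverse.

An isomorphism of star deformations commutes with the source and identity
maps. It is therefore $e^a$ for a star vector field $a\in\fs^0\otimes\fm$, and
it acts in the $i$th chart by $e^{a_i}$. Conversely, a relation
$e^{c'_{ij}}=e^{a_i}e^{c_{ij}}e^{-a_j}$ defines an isomorphism of the nerves.
So isomorphism corresponds to equivalence.

It remains to show that every deformation is isomorphic to a star deformation.
Suppose that its source and identity maps are undeformed modulo $\fm^r$. Modulo
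$\fm^{r+1}$ they differ from the original maps by sections $\lambda$ of
$\alpha^!TM$ and $\tau$ of $TG|_M$, with coefficients in $\fm^r/\fm^{r+1}$, and
$\lambda|_M+T(\alpha)\tau=0$. Since $\alpha$ is a submersion, there is a vector
field $\zeta$ with $T(\alpha)\zeta=-\lambda$ and $\zeta|_M=\tau$. Transporting
the structure by $e^\zeta$ makes both maps undeformed modulo $\fm^{r+1}$. Now
use induction on $r$.

(ii) For $f\in\cinf(G)$ vanishing on $M$, let $\wt f\in\Ga A^*$ be its derivative
along the $\alpha$-fibres. Use the coordinates $g=g_{20}$, $k=g_{10}$ on
$G_{[2]}$. In any Lie groupoid, the mixed derivative of $f(g_{21})=f(gk^{-1})$
at the identities, along $X$ in $k$ and along $Y$ in $g$, is
$\rho(X)\langle\wt f,Y\rangle-\overrightarrow X\overrightarrow Yf$, where $\rho$
is the anchor. Its antisymmetrization in $X,Y$ is $d_A\wt f(X,Y)$.

For $G'$, the function $f(g_{21})$ is undeformed in the chart $1$. In the chart
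$0$ it is therefore $e^{c_{01}}f(gk^{-1})$. By Lemma \ref{lem:filt}(ii), $c_{01}$
is locally a sum of vector fields tangent to $M$ multiplied by functions
vanishing on $M$. So it raises the order of vanishing along $M$ by one, and only
the terms $f(gk^{-1})+c_{01}f(gk^{-1})$ contribute to the second derivative. By
(\ref{eq:recover}), the derivative of the second term along $X$ at $k=1$ is
$((R_Xc)f)(g)$. For a star vector field $\xi$ we have
$\wt{\xi f}=\wt\xi\,\wt f$, since the flow of $\wt\xi$ is the derivative of that
of $\xi$. The deformed differential of $\wt f$ is thus
$$
d_A\wt f+\sum_\mu\theta^\mu\,(R_{e_\mu}c)^\sim\wt f=(d_A+\VE c)\wt f.
$$
For $f\in\cinf(M)$, the first derivative in $k$ of $e^{c_{01}}f(x_1)$ gives
$(d_A+\VE c)f$ in the same way. Functions of these two kinds generate $\cO(A)$.
\end{proof}

\begin{cor}
If the $\alpha$-fibres of $G$ are $2$-connected then, for every $\cR$, the Lie
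functor is a bijection between the isomorphism classes of deformations of $G$
and those of $A$.
\end{cor}

\begin{proof}
The deformations of $A$ are the Maurer--Cartan elements of $\fd(TG)\otimes\fm$,
and isomorphism is gauge equivalence. By Theorem \ref{thm:int}, $\VE$ is
bijective on $H^0$ and $H^1$ and injective on $H^2$. It therefore induces a
bijection of equivalence classes \cite{Ma}, and Theorem \ref{thm:MC} identifies
this bijection with the Lie functor.
\end{proof}

Simple connectivity is not enough here. The trivial groupoid
$S^2\times\R\times S^2$ is Morita equivalent to the group $\R$, and so has
$H^1(L(TG))=0$. But twisting the bracket of $TS^2\oplus\R$ by an area form is a
nontrivial first order deformation of its Lie algebroid.

Finally, one may ask whether Theorem \ref{thm:main} holds with $\ell_k=0$ for
$k\geq3$. It does not, even if we require only invariance under automorphisms.

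\begin{pro}
Let $G$ be the product of the manifold $S^1$ with the pair groupoid on two
points. There is no dg Lie structure on $(L(TG),\delta)$ which extends the
bracket of star vector fields and is invariant under the automorphisms of $G$.
\end{pro}

\begin{proof}
Put $\mathfrak v=\cX(S^1)$. Since $\alpha$ is a local diffeomorphism, a cochain
is determined by its source projection. So
$L^0=\mathfrak v\oplus\mathfrak v$ as a Lie algebra,
$L^1=\mathfrak v\otimes\R^2$, and $\delta(a,0)=a\otimes w$ for a fixed $w\neq0$.

The group $PSL_2(\R)$ acts on $S^1$, and hence on $G$. Every finite-dimensional
invariant subspace of $\mathfrak v$ lies in $\mathfrak{sl}_2$. Indeed its
complexification is spanned by fields $e^{ikt}\partial_t$, and one with
$|k|\geq2$ generates an infinite-dimensional $\mathfrak{sl}_2$-module. An
equivariant map $\mathfrak{sl}_2\otimes\mathfrak{sl}_2\to\mathfrak v$ therefore
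takes values in $\mathfrak{sl}_2$, and so is a multiple of the bracket. An
invariant dg Lie structure would thus satisfy
$$
[(a,0),b\otimes v]=[a,b]\otimes Pv,\qquad a,b\in\mathfrak{sl}_2,\ v\in\R^2,
$$
for some matrix $P$. The Jacobi identity gives $P^2=P$. The Leibniz rule for
$\delta[(a,0),(b,0)]$ gives $w=2Pw$. This is impossible, since $\frac12$ is not
an eigenvalue of an idempotent.
\end{proof}

\end{document}
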